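\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\w}{\omega}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lead}{\operatorname{Lead}}

\begin{document}

\title{Ma's theorem in Shapley-Scarf housing markets with indifferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under strict preferences, top trading cycles is the only individually rational, Pareto efficient and strategy-proof mechanism for housing markets (Ma, 1994). We extend this theorem to unrestricted weak preferences. We add one axiom, which is redundant under strict preferences: how an agent ranks objects that he cannot obtain does not affect the welfare of others. A mechanism satisfies the four axioms if and only if it is a top trading procedure whose approved trades form a charter, a family of trades that is closed under unions, never stalls, and ignores objects that are no longer available. Every such mechanism is weakly group strategy-proof and selects from the rectified strong core. The allocations these mechanisms can select are, up to indifference, exactly the outcomes of top-class trading cycles as its priority order varies. The added axiom cannot be dropped: with seven or more agents, Ma's three axioms do not even guarantee a weak core allocation.
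\end{abstract}

\section{Introduction}\label{sec:intro}

In the housing market of \citet{ShapleyScarf}, cooperative and strategic reasoning lead to the same answer when preferences are strict. The top trading cycles (TTC) algorithm finds the unique strong core allocation \citep{RothPostlewaite}, and it is strategy-proof \citep{Roth}. \citet{Ma} proves that no other mechanism is individually rational, Pareto efficient and strategy-proof. A designer who asks for these three properties therefore has no choice but to let agents trade along top cycles, and he obtains core stability without asking for it.

When agents may be indifferent between objects, only part of this picture has been restored. Several generalizations of TTC have Ma's three properties, beginning with those of \citet{AlcaldeMolis} and \citet{JaramilloManjunath}. On the cooperative side, \citet{Zhang} introduces the \emph{rectified strong core}, which is nonempty and Pareto efficient and contains the outcomes of the generalized algorithms. These results show that top trading is one way to meet the axioms. They leave open the converse, which is the content of Ma's theorem. Must a mechanism that meets the axioms be a top trading procedure, and must it select from a core? This paper answers both questions.

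Ma's three axioms alone imply neither conclusion. For every market with at least seven agents, we construct an individually rational, Pareto efficient and strategy-proof mechanism that, at one profile, leaves two agents who would both strictly gain by exchanging their endowments (Theorem~\ref{thm:counter}). In that mechanism an agent changes the assignments of others by changing his ranking of an object that he has no way to obtain.

Ruling out this one kind of influence is enough. We call a mechanism \emph{independent of unattainable objects} if two reports that rank an agent's attainable objects in the same way give everyone else the same welfare. Under strict preferences, the axiom follows from Ma's axioms. Under weak preferences it remains compatible with them, whereas the usual non-bossiness axiom does not \citep{JaramilloManjunath}.

Our main result characterizes all mechanisms that satisfy the four axioms (Theorem~\ref{thm:main}). Each of them proceeds in steps. In every step, some of the remaining agents are promised their best available indifference classes, and the promises must be possible to keep without using the endowment of anyone who still remains. With indifferences, several conflicting groups may qualify. A \emph{charter} lists the approved ones. It must approve any combination of approved trades, always approve some further trade, and disregard the ranking of objects that are no longer available. Every charter yields a mechanism with the four properties, and every mechanism with the four properties comes from a charter. The substance of the theorem is the second statement. The axioms do not mention trade, yet they force, at every stage, the existence of a group that obtains its best available objects whatever the other remaining agents report.

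The characterization has several consequences. Every mechanism in the class is weakly group strategy-proof, and it rests on a system of control rights over objects (Proposition~\ref{prop:rights}). We also determine exactly which allocations the axioms permit (Theorem~\ref{thm:range}). Up to indifference, they are the outcomes of the top-class trading cycles mechanism of \citet{Kawase}, one for each priority order. All of them belong to the rectified strong core. Thus that concept, which was proposed on cooperative grounds, is implied by axioms that do not refer to blocking coalitions.

Section~\ref{sec:prelim} presents the model and the axioms. Section~\ref{sec:main} defines charters and states the characterization. Section~\ref{sec:range} finds the allocations that the axioms permit. Section~\ref{sec:counter} shows what happens without the added axiom, and Section~\ref{sec:conclusion} concludes. Proofs and a further example are in the appendix.

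\paragraph{Related literature}
After the first two generalizations of TTC, further families were given by \citet{AzizKeijzer}, \citet{Plaxton} and \citet{SabanSethuraman}. The last of these papers asks how far the theory for strict preferences extends to indifferences, and gives sufficient conditions for strategy-proofness within a class of trading algorithms. \citet{Ahmad} gives a sufficient condition for weak group strategy-proofness. We start from an arbitrary mechanism and obtain conditions that are necessary as well as sufficient.

Two ideas that we use in the sufficiency direction come from this literature. \citet{Plaxton} derives strategy-proofness from the fact that the order of trades is irrelevant. \citet{Kawase}, in a model with matroid constraints, promises each trading agent an indifference class and postpones the choice of his object. He proves that the resulting mechanism is independent of the order of trades, individually rational, efficient, weakly group strategy-proof and computable in polynomial time. The priority mechanisms of Section~\ref{sec:range} are his. What is new there is that they produce every outcome consistent with the axioms.

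The closest characterization is due to \citet{Ehlers}, who obtains TTC with fixed tie-breaking from individual rationality, weak efficiency, strategy-proofness, non-bossiness and consistency. Those mechanisms are not Pareto efficient on the full domain. They are efficient when indifferences arise only from identical objects \citep{SandholtzTai}, but \citet{Klaus} shows that neither Ma's nor Ehlers's characterization extends to that domain. \citet{Sonmez} shows, under conditions on the preference domain, that Ma's axioms force a strong core allocation whenever one exists. This says nothing about profiles with an empty strong core. We know of no earlier characterization that retains Pareto efficiency on the full domain of weak preferences.

For house allocation under strict preferences, \citet{Papai} and \citet{PyciaUnver} characterize classes of non-bossy mechanisms by recovering rights over objects from the mechanism. Our Lemma~\ref{lem:control} follows that approach, with a weaker invariance axiom. With indifferences, control of single objects does not by itself identify the groups that trade, and Lemma~\ref{lem:progress} supplies the missing argument.

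\section{Preliminaries}\label{sec:prelim}

\subsection{The housing market model}

We fix a set $I$ of $n$ agents, a set $O$ of $n$ objects, and a bijection $\w:I\to O$ that gives each agent his endowment. Agent $i$ reports a complete and transitive relation $R_i$ on $O$, and every such relation is allowed. We write $\succsim_i$, $\succ_i$ and $\sim_i$ for the weak preference, strict preference and indifference of the report under discussion. A \textbf{profile} is a list $R=(R_i)_{i\in I}$. The notation $(x,y,\ldots)$ stands for a strict report with $x$ first and $y$ second.

An \textbf{allocation} is a bijection $\mu:I\to O$. It is \textbf{individually rational} if $\mu(i)\succsim_i\w(i)$ for all $i$. It is \textbf{Pareto efficient} if no allocation makes all agents weakly better off and some agent strictly better off. Two allocations are \textbf{indifferent} if every agent is indifferent between them.

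Suppose that a coalition $C$ has an allocation $\sigma$ with $\sigma(C)=\w(C)$ that all its members weakly prefer to $\mu$ and some member strictly prefers. The \textbf{strong core} consists of the allocations $\mu$ for which no such $C$ and $\sigma$ exist. The \textbf{weak core} excludes $\mu$ only when all members of $C$ strictly gain. \citet{Zhang} says that $C$ \textbf{rectification blocks} $\mu$ if, in addition to the displayed requirements on $\sigma$, every $i\in C$ with $\sigma(i)\sim_i\mu(i)$ satisfies
\begin{equation}\label{eq:rect}
\{o\in O:o\sim_i\mu(i)\}\subseteq\w(C).
\end{equation}
The \textbf{rectified strong core} is the set of allocations that no coalition rectification blocks. It is contained in the weak core, and it equals the strong core when the latter is nonempty \citep[Theorem~1]{Zhang}.

\subsection{Axioms}

A \textbf{mechanism} $f$ selects an allocation $f(R)$ at every profile, and $f_i(R)$ is the object of agent $i$. It is individually rational, or Pareto efficient, if all its outcomes are. Following \citet{Barbera}, the \textbf{option set} of $i$ is
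\[
M_i(R_{-i})=\{f_i(R_i',R_{-i}):R_i'\text{ is a report}\}.
\]
The mechanism is \textbf{strategy-proof} if $f_i(R)$ is always a best object of $M_i(R_{-i})$ according to $R_i$. In that case, $x$ is in the option set of $i$ exactly when he receives $x$ by ranking it alone at the top. The mechanism is \textbf{weakly group strategy-proof} if no joint misreport makes every member of a coalition strictly better off.

\begin{definition}\label{def:iuo}
A mechanism $f$ is \textbf{independent of unattainable objects} if, whenever $R_i$ and $R_i'$ have the same restriction to $M_i(R_{-i})$,
\[
f_j(R_i',R_{-i})\sim_j f_j(R_i,R_{-i})\quad\text{for every }j\neq i.
\]
\end{definition}

We refer to this axiom as \emph{independence}. Under strict preferences, a strategy-proof mechanism gives $i$ the same object at the two reports, so independence is a special case of non-bossiness \citep{SatterthwaiteSonnenschein}, which TTC satisfies. Independence still allows an agent to affect others by declaring himself indifferent between attainable objects. It even allows him to affect them through his ranking of attainable objects that he does not choose. It resembles the invariance to unavailable objects of \citet{EhlersKlaus}, except that here the mechanism determines which objects are out of reach.

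\section{Charter mechanisms}\label{sec:main}

\subsection{Definition and main result}

We describe trade by the welfare promised to the agents who have traded. A \textbf{settlement} $s$ consists of a set $L(s)\subseteq I$ of \emph{settled} agents and, for each $i\in L(s)$, a report together with one of its indifference classes $s(i)$, his \emph{claim}. An allocation $\mu$ \textbf{honors} $s$ if $\mu(i)\in s(i)$ for all $i\in L(s)$. The settlement is \textbf{self-financing} if it is honored by an allocation in which every unsettled agent keeps his endowment. We write $s\subseteq t$ if every agent settled in $s$ is settled in $t$ with the same report and claim. Two settlements are \textbf{compatible} if their common agents have the same reports and claims in both. Their union is then a settlement.

An object is \textbf{available} at $s$ if some allocation that honors $s$ gives it to an unsettled agent. Let $X(s)$ be the set of available objects. If $s$ is self-financing, $X(s)$ contains the endowments of the unsettled agents. It may contain other objects too, because settled agents can move within their claims. The \textbf{demand} at $s$ of an unsettled agent is the indifference class of his report that contains his best objects in $X(s)$. Given the reports of a set $S$ of unsettled agents, $s+S$ is the settlement that adds these agents with their demands at $s$ as claims.

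\begin{definition}\label{def:sequence}
A \textbf{top trading sequence} at $R$ is a list $s_0,s_1,\ldots,s_T$ of self-financing settlements such that $s_0$ is empty and each $s_{m+1}$ equals $s_m+S_m$ for a nonempty set $S_m$ of unsettled agents, with reports taken from $R$. The sequence is \textbf{complete} if $L(s_T)=I$. An allocation that honors the last term of a complete sequence is a \textbf{top trading allocation} at $R$.
\end{definition}

Under strict preferences, the available objects are the endowments of the unsettled agents, each $S_m$ is a union of top trading cycles, and the TTC outcome is the only top trading allocation. Under weak preferences, a step is carried out along cycles in which the agents of $S_m$ obtain best available objects and previously settled agents move within their claims. This is the pattern of the generalized TTC algorithm of \citet{Zhang}, with ``settled'' in place of ``satisfied''.

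\begin{example}[Conflicting trades]\label{ex:conflict}
Agents $1,2,3$ own $a,b,c$. Agents $1$ and $3$ rank $b$ first and their endowments second, and the top class of agent $2$ is $\{a,c\}$. The first step can settle $\{1,2\}$ or $\{2,3\}$, and no other group. After $\{1,2\}$ is settled, $b$ is unavailable. Object $a$ is still available, because agent $2$ could take $c$.
\end{example}

A mechanism has to resolve such conflicts. A charter is a way of doing so.

\begin{definition}\label{def:charter}
A \textbf{charter} is a family $\cS$ of self-financing settlements that contains the empty settlement and satisfies three conditions.
\begin{enumerate}
\item[(C1)] \emph{Combination.} The union of two compatible members of $\cS$ is in $\cS$.
\item[(C2)] \emph{Progress.} If $s\in\cS$ and $L(s)\neq I$, then for all reports of the unsettled agents there is a nonempty set $S$ of them with $s+S\in\cS$.
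\item[(C3)] \emph{Irrelevance.} Let $s\subseteq t$ be members of $\cS$, and let $i\in L(t)\setminus L(s)$. Replace the report of $i$ in $t$ by any report with the same restriction to $X(s)$, and replace his claim by the class of the new report that contains $t(i)\cap X(s)$. The resulting settlement is in $\cS$.
\end{enumerate}
\end{definition}

In Example~\ref{ex:conflict}, (C2) requires a charter to approve at least one of the two trades, and (C1) prevents it from approving both. An approved settlement records only the reports of its own agents, so it stays approved whatever the others report. Different groups may be approved at the same step, but the choice among them has no effect on the result.

\begin{lemma}\label{lem:order}
Fix a charter $\cS$ and a profile. Every top trading sequence with terms in $\cS$ extends to a complete one with terms in $\cS$, and all such complete sequences have the same last term.
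\end{lemma}

We call $f$ a \textbf{charter mechanism} if there is a charter such that, at every profile $R$, the allocation $f(R)$ honors this last term. The charter determines the welfare of every agent. The selection among indifferent allocations is arbitrary.

\begin{theorem}\label{thm:main}
A mechanism is individually rational, Pareto efficient, strategy-proof and independent of unattainable objects if and only if it is a charter mechanism.
\end{theorem}

The proof is in Appendices~\ref{app:suff} and~\ref{app:nec}. Section~\ref{sec:range} shows that charters exist for every $n$.

\subsection{Why the axioms force trade}

Given a mechanism with the four properties, call a settlement \emph{secure} if the mechanism honors it whenever its agents submit the reports recorded in it. We show that the secure settlements form a charter. The difficult condition is (C2).

Starting from a secure settlement, we reveal the reports of the other agents. Say that an agent whose report is still hidden \emph{controls} an object if he can obtain it whatever the other hidden reports are. Initially every available object has a controller, and once all reports are revealed none has. So there is a minimal group $S$ whose reports leave some available object $x$ without a controller. By minimality, each member of $S$ controls $x$ as long as his own report is hidden. If all hidden agents rank $x$ first, he can therefore exchange $x$ for any object that they control, and he obtains his demand. Efficiency then implies that meeting the demands of $S$ makes $x$ unavailable. The hidden agents cannot obtain $x$, so by independence it does not matter that they ranked it first. Hence $S$ obtains its demands in all cases.

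\subsection{Group incentives and control rights}

The axioms concern only individual deviations, but they imply immunity to group deviations. They also imply that rights over objects pass from agent to agent, as in the hierarchical exchange rules of \citet{Papai}.

\begin{proposition}\label{prop:rights}
Let $f$ satisfy the four axioms.
\begin{enumerate}
\item $f$ is weakly group strategy-proof.
\item Fix the reports of a set $K\subsetneq I$ and an object $x$. Either no agent outside $K$ ever receives $x$, or exactly one agent outside $K$ has $x$ in his option set for all reports of the other agents outside $K$.
\end{enumerate}
\end{proposition}

\section{Finding the allocations that the axioms permit}\label{sec:range}

Fix a strict priority order $\rhd$ on $O$. Of two different sets of objects of equal size, call one \emph{higher} if it contains the highest-priority object in their symmetric difference. Let $\cS_\rhd$ consist of the settlements $s$ such that $\w(L(s))$ is the highest set in
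\[
\{\mu(L(s)):\mu\text{ honors }s\}.
\]
In words, a group is approved when its own endowment is the highest set of objects with which its claims can be met.

\begin{proposition}\label{prop:priority}
For every priority order $\rhd$, the family $\cS_\rhd$ is a charter.
\end{proposition}

We call a mechanism generated by $\cS_\rhd$ a \textbf{priority mechanism}. The proof in Appendix~\ref{app:range} shows that it can be run as follows. At a settlement $s$, each unsettled agent $i$ points to the unsettled agent $j$ with the highest-priority endowment such that the claims in $s+\{i\}$ can be met from $\w(L(s)\cup\{j\})$. The agents in a cycle are then settled. This is the top-class trading cycles mechanism of \citet{Kawase}, applied to the housing market.

Not every charter mechanism is equivalent to a priority mechanism, as Example~\ref{ex:cyclic} in Appendix~\ref{app:example} shows. At any one profile, however, priority mechanisms exhaust the possibilities.

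\begin{theorem}\label{thm:range}
For a profile $R$ and an allocation $\mu$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some mechanism that satisfies the four axioms selects $\mu$ at $R$.
\item[(b)] $\mu$ is a top trading allocation at $R$.
\item[(c)] $\mu$ is indifferent to the outcome at $R$ of some priority mechanism.
\end{enumerate}
Every such allocation belongs to the rectified strong core.
\end{theorem}

At a strict profile, Theorem~\ref{thm:range} gives Ma's conclusion. The last statement of the theorem parallels the result of \citet{Zhang} for his algorithm, and we give a short direct proof. Combined with Theorem~\ref{thm:main}, it shows that the rectified strong core is a necessary consequence of the axioms. The axioms can be strictly more selective.

\begin{example}[Top trading allocations $\subsetneq$ rectified strong core]\label{ex:strict}
Agents $1,2,3,4$ own $a,b,c,d$. Agent $2$ is indifferent among all objects, and
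\[
c\succ_1 b\succ_1 a\succ_1 d,\qquad b\succ_3 d\succ_3 c\succ_3 a,\qquad c\succ_4 d\succ_4 a\succ_4 b.
\]
\citet[Example~8]{Zhang} shows that the allocation $(b,a,d,c)$ is in the rectified strong core. While agent $3$ is unsettled, agents $1$ and $4$ demand his endowment, so neither can be settled before him. Hence $b$ is available when agent $3$ is settled, and he receives $b$ in every top trading allocation. No mechanism that satisfies the four axioms selects $(b,a,d,c)$.
\end{example}

\section{Mechanisms without independence}\label{sec:counter}

Since independence is redundant under strict preferences, one may ask whether it is needed at all. It is needed even for the weakest core property.

\begin{theorem}\label{thm:counter}
For every $n\geq7$, there is an individually rational, Pareto efficient and strategy-proof mechanism whose outcome at some profile is outside the weak core.
\end{theorem}

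The construction, in Appendix~\ref{app:counter}, divides the agents into two groups. Each group has one special profile of reports, at which it trades only internally. When one group submits its special profile, the priority order used by the other group is reversed. No agent can affect the order used by his own group, so the mechanism is strategy-proof. When both groups submit their special profiles, one agent in each group loses his first choice. These two agents would then like to exchange their endowments, but the mechanism keeps the groups apart. The outcome is nevertheless Pareto efficient, because the exchange would hurt a third agent.

\section{Conclusion}\label{sec:conclusion}

With indifferences, individual rationality, Pareto efficiency and strategy-proofness no longer imply top trading or core stability. Both implications return once agents cannot influence others through objects that they cannot obtain. The mechanisms with these four properties are the charter mechanisms. Their outcomes are, up to indifference, those of the priority mechanisms, and they lie in the rectified strong core.

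Some questions remain. We do not characterize the mechanisms that satisfy Ma's three axioms alone, and we do not know whether seven is the smallest number of agents for which they can leave the weak core. We have not determined which of the earlier generalizations of TTC, other than top-class trading cycles, satisfy independence. Finally, our necessity argument uses the fact that any two agents can exchange their assignments. It would be interesting to know what replaces it under constraints, such as those of \citet{Kawase}, that can forbid these exchanges.

\appendix
\section*{Appendix}

\section{Proofs of Lemma \ref{lem:order} and the ``if'' part of Theorem \ref{thm:main}}\label{app:suff}

\begin{proof}[Proof of Lemma \ref{lem:order}]
Repeated use of (C2) completes any sequence. Let $(s_m)$ and $(t_k)$ be two sequences in $\cS$ at the same profile. It suffices to show that every $s_m$ is compatible with every $t_k$.

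Suppose not, and take an incompatible pair with $m+k$ minimal. Some agent $i$ has $s_m(i)\neq t_k(i)$. By minimality, $i$ is unsettled in both $s_{m-1}$ and $t_{k-1}$. The two claims are indifference classes of the same report, so by symmetry we may assume that $i$ strictly prefers $s_m(i)$ to $t_k(i)$. By minimality again, $s_m$ and $t_{k-1}$ are compatible. By (C1) their union is in $\cS$, so some allocation honors it. This allocation honors $t_{k-1}$ and gives $i$ an object of $s_m(i)$. That object is therefore available at $t_{k-1}$, which contradicts the fact that $t_k(i)$ is the demand of $i$ at $t_{k-1}$.
\end{proof}

\begin{lemma}\label{lem:wait}
Fix a charter $\cS$, a nonempty set $C\subseteq I$, and the reports of the agents outside $C$. There is $s\in\cS$ with $L(s)\cap C=\emptyset$ such that, for all reports of $C$, some complete top trading sequence in $\cS$ passes through $s$ and settles a member of $C$ in the next step.
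\end{lemma}

\begin{proof}
Build a sequence in $\cS$ using only agents outside $C$, for as long as this is possible, and let $s$ be its last term. The construction does not use the reports of $C$. For any such reports, (C2) provides a further step, which must include a member of $C$. Lemma~\ref{lem:order} completes the sequence.
\end{proof}

Now let $f$ be a charter mechanism with charter $\cS$.

(\textbf{Individual rationality and strategy-proofness}) Fix $i$ and $R_{-i}$, and take $s$ from Lemma~\ref{lem:wait} with $C=\{i\}$. For every $R_i$, the allocation $f(R)$ honors $s$, so $f_i(R)\in X(s)$. Also, $f_i(R)$ lies in the demand of $i$ at $s$. Thus $i$ always receives a best object of $X(s)$. It follows that $M_i(R_{-i})=X(s)$ and that $f$ is strategy-proof. Since $\w(i)\in X(s)$, it is individually rational.

(\textbf{Independence}) Keep the same $s$, and let $R_i'$ agree with $R_i$ on $X(s)$. Take a complete sequence at $R$ as in Lemma~\ref{lem:wait}. In every term after $s$, replace the report of $i$ by $R_i'$ and his claim by his demand at $s$ under $R_i'$. By (C3), the new terms are in $\cS$. Every allocation that honors $s$ gives $i$ an object of $X(s)$, and his two claims have the same intersection with $X(s)$. So each new term is honored by the same allocations as the old one, and has the same available objects. The new list is therefore a complete top trading sequence at $(R_i',R_{-i})$ in which every $j\neq i$ has the same claim as before.

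(\textbf{Pareto efficiency}) Let $f(R)$ honor the last term of the complete sequence $s_0,\ldots,s_T$, and suppose that all agents weakly prefer $\sigma$ to $f(R)$. We show by induction that $\sigma$ honors every $s_m$. This is trivial for $s_0$. If $\sigma$ honors $s_m$, each $i\in S_m$ has $\sigma(i)\in X(s_m)$. So $\sigma(i)$ is no better than his demand at $s_m$. It is also no worse, since that demand contains $f_i(R)$. Hence $\sigma$ honors $s_{m+1}$. In particular $\sigma$ honors $s_T$, and it is indifferent to $f(R)$. \qed

\section{Proof of the ``only if'' part of Theorem \ref{thm:main}}\label{app:nec}

We begin with a standard exchange argument.

\begin{lemma}\label{lem:exchange}
Let $s$ be self-financing and $x\in X(s)$. Some allocation honors $s$, gives $x$ to one unsettled agent, and gives every other unsettled agent his endowment.
\end{lemma}

\begin{proof}
Let $\nu$ honor $s$ and give the unsettled agents their endowments. If $x$ is one of these endowments, use $\nu$. Otherwise, let $\mu$ honor $s$ and give $x$ to an unsettled agent $i_0$. Define $i_{k+1}$ by $\nu(i_{k+1})=\mu(i_k)$. Then $\nu(i_1)=x$, so $i_1$ is settled. The agents $i_k$ run through a cycle of the permutation $\nu^{-1}\circ\mu$, which returns to $i_0$. Let $r\geq2$ be the first positive index with $i_r$ unsettled. Modify $\nu$ by giving $\mu(i_k)$ to $i_k$ for $1\leq k<r$ and giving $x$ to $i_r$. This permutes the objects $\nu(i_1),\ldots,\nu(i_r)$, and the result has the required properties.
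\end{proof}

For the rest of this appendix, $f$ satisfies the four axioms. The next lemma shows that one profile suffices to establish a right to an object.

\begin{lemma}\label{lem:control}
Fix the reports of a set $K\subsetneq I$, and let $x\notin\w(I\setminus K)$. Suppose that $j\notin K$ receives $x$ when every $k\notin K$ submits a report $T_k=(x,\w(k),\ldots)$. Then $x$ is in the option set of $j$ for all reports of the agents outside $K\cup\{j\}$.
\end{lemma}

\begin{proof}
We replace the reports $T_k$, $k\neq j$, by arbitrary reports one at a time. Fix $k\notin K\cup\{j\}$ and the reports of all agents other than $j$ and $k$, which we omit from the notation. It suffices to show that $x\in M_j(T_k)$ implies $x\in M_j(R_k)$ for every $R_k$.

Consider two reports of $j$ that differ only in the order of their first two objects:
\[
P=(x,\w(k),\ldots),\qquad Q=(\w(k),x,\ldots).
\]
At $(P,T_k)$, agent $j$ receives $x$. Agent $k$ ranks $x$ first and does not receive it, so
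\begin{equation}\label{eq:notin}
x\notin M_k(P).
\end{equation}
At $(Q,T_k)$, agent $j$ receives $\w(k)$ or $x$ by strategy-proofness, and agent $k$ receives $x$ or $\w(k)$ by individual rationality. By efficiency, $j$ receives $\w(k)$ and $k$ receives $x$. Hence $x\in M_k(Q)$.

Take any $R_k$, and let $R_k^x$ be obtained from it by moving $x$ alone to the top. At $(Q,R_k^x)$, agent $k$ receives $x$. Suppose that $x\notin M_j(R_k^x)$. Then $P$ and $Q$ agree on the option set of $j$. By independence, $k$ also receives $x$ at $(P,R_k^x)$, contradicting \eqref{eq:notin}. So $x\in M_j(R_k^x)$, and $j$ receives $x$ at $(P,R_k^x)$. By \eqref{eq:notin}, $R_k^x$ and $R_k$ agree on $M_k(P)$. By independence, $j$ receives $x$ at $(P,R_k)$.
\end{proof}

Recall that $s$ is \textbf{secure} if $f(R)$ honors $s$ at every profile $R$ in which the settled agents submit the reports recorded in $s$. At every such profile,
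\begin{equation}\label{eq:menu}
M_i(R_{-i})\subseteq X(s)\quad\text{for all }i\notin L(s).
\end{equation}
A secure settlement is self-financing: let every unsettled agent rank his endowment alone at the top, and apply individual rationality.

\begin{lemma}\label{lem:progress}
Let $s$ be secure, let $U=I\setminus L(s)$ be nonempty, and fix reports $(R_i)_{i\in U}$. Then $s+S$ is secure for some nonempty $S\subseteq U$.
\end{lemma}

\begin{proof}
Throughout, the agents of $L(s)$ submit the reports recorded in $s$. For $S\subseteq U$, say that $j\in U\setminus S$ \emph{controls} an object \emph{given $S$} if the object is in his option set whenever $S$ reports $(R_i)_{i\in S}$, whatever the other agents of $U\setminus S$ report. An object has at most one controller given $S$, since two controllers could both rank it first and would both receive it. If $j$ controls an object given $S$, he also controls it given any larger set that does not contain him.

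Choose $S\subseteq U$ minimal with respect to inclusion such that some $x\in X(s)$ has no controller given $S$. Such a set exists, because $X(s)\neq\emptyset$ and no object has a controller given $U$. Put $V=U\setminus S$ and $t=s+S$. By individual rationality, $x\notin\w(V)$. Unless stated otherwise, each $i\in S$ reports $R_i$.

\medskip\noindent\emph{Step 1. If every agent of $V$ ranks $x$ alone at the top, then the outcome honors $t$.}

Fix such reports of $V$. The outcome honors $s$, so we need only consider $i\in S$. Let $a$ be one of his best objects in $X(s)$. By \eqref{eq:menu} and strategy-proofness, it suffices to show that $a$ is in his option set.

By minimality, every object of $X(s)$ has a controller given $S\setminus\{i\}$, and that controller belongs to $V\cup\{i\}$. The controller of $x$ is $i$, since a controller in $V$ would still control $x$ given $S$. If the controller of $a$ is also $i$, we are done. Otherwise it is some $\ell\in V$, and $a\neq x$.

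Let $i$ report $(a,x,\ldots)$ and let $\ell$ report $(x,a,\ldots)$. Since $i$ controls $x$ and $\ell$ controls $a$, each of them receives one of these two objects. By efficiency, $\ell$ receives $x$. Now restore the original report of $\ell$. It also has $x$ alone at the top, so $\ell$ still receives $x$. Agent $i$ still receives $a$ or $x$, and hence he receives $a$. All agents other than $i$ are now submitting their original reports, so $a$ is in his option set.

\medskip\noindent\emph{Step 2. We have $x\notin X(t)$, and $S$ is nonempty.}

Let every $\ell\in V$ report $(x,\w(\ell),\ldots)$. By Step~1, the outcome honors $t$. No agent of $V$ receives $x$, since by Lemma~\ref{lem:control} he would control $x$ given $S$. So every agent of $V$ receives his endowment, and $t$ is self-financing. If $x\in X(t)$, Lemma~\ref{lem:exchange} gives an allocation that leaves the agents of $L(t)$ indifferent, gives $x$ to one agent of $V$, and gives the rest of $V$ their endowments. This contradicts efficiency. Thus $x\notin X(t)$. Since $x\in X(s)$, we have $t\neq s$, and so $S\neq\emptyset$.

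\medskip\noindent\emph{Step 3. The outcome honors $t$ for all reports of $V$.}

We use induction on the number of agents of $V$ who do not rank $x$ alone at the top. Step~1 is the case in which there are none. Otherwise, take one such agent $\ell$, and move $x$ alone to the top of his report, leaving the rest of his ranking unchanged. By the induction hypothesis, the outcome at the modified profile honors $t$. By Step~2, $\ell$ does not receive $x$ there, so $x$ is not in his option set. His original and modified reports therefore agree on his option set. By independence, restoring the original report leaves every agent of $L(t)$ within his claim.

Hence $t$ is secure.
\end{proof}

We can now finish the proof. Let $\cS$ be the family of secure settlements. Its members are self-financing, and it contains the empty settlement. Condition (C1) is immediate from the definition of security, and (C2) is Lemma~\ref{lem:progress}.

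For (C3), take $s\subseteq t$ and $i$ as in that condition, and let $t'$ be the modified settlement. Let $R_i$ and $R_i'$ be the reports of $i$ in $t$ and $t'$. Consider any $R_{-i}$ in which the other agents of $L(t)$ submit their recorded reports. Then $f(R_i,R_{-i})$ honors $t$. By \eqref{eq:menu} applied to $s$, the reports $R_i$ and $R_i'$ agree on $M_i(R_{-i})$. By independence, $f(R_i',R_{-i})$ meets the claims of the agents of $L(t)\setminus\{i\}$. By strategy-proofness, $f_i(R_i',R_{-i})$ is indifferent under $R_i'$ to $f_i(R_i,R_{-i})$, which lies in $t(i)\cap X(s)$. So $f_i(R_i',R_{-i})\in t'(i)$, and $t'$ is secure.

Thus $\cS$ is a charter. At any profile $R$, the last term of a complete sequence in $\cS$ is secure and records the reports $R$. So $f(R)$ honors it, and $f$ is a charter mechanism. \qed

\section{Proof of Proposition \ref{prop:rights}}

By Theorem~\ref{thm:main}, $f$ is a charter mechanism.

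(1) Fix a coalition $C$ and the reports of the others, and take $s$ from Lemma~\ref{lem:wait}. When $C$ reports truthfully, some $i\in C$ is settled immediately after $s$ and receives a best object of $X(s)$. Under any joint misreport, the outcome honors $s$, so $i$ receives an object of $X(s)$. He does not strictly gain.

(2) Take $s$ from Lemma~\ref{lem:wait} with $C=I\setminus K$. If $x\notin X(s)$, no agent outside $K$ ever receives $x$. If $x$ is the endowment of an agent outside $K$, it is always in his option set. In the remaining case, let every $k\notin K$ report $(x,\w(k),\ldots)$. Some $j\notin K$ is settled immediately after $s$, with claim $\{x\}$, so he receives $x$. By Lemma~\ref{lem:control}, $x$ is always in his option set. Two agents cannot both have this property, since both could rank $x$ first. \qed

\section{Proofs of Proposition \ref{prop:priority} and Theorem \ref{thm:range}}\label{app:range}

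\begin{proof}[Proof of Proposition \ref{prop:priority}]
We use the representation of matchings by generic matrices \citep{Edmonds}. For each agent $i$ and nonempty $A\subseteq O$, choose a vector $v(i,A)\in\mathbb{R}^O$ with support $A$, so that the nonzero entries of all these vectors are algebraically independent over $\mathbb{Q}$. Associate with a settlement $s$ the matrix with rows $v(i,s(i))$, $i\in L(s)$, and with columns in decreasing order of priority. For a set $Y$ of $|L(s)|$ objects, expansion of the determinant shows that the minor on the columns $Y$ is nonzero if and only if $Y=\mu(L(s))$ for some $\mu$ that honors $s$.

Let $\Lead(s)$ be the set of objects that occur as the first nonzero coordinate of a vector in the row space. These are the pivot columns of the row echelon form, so three facts hold:
\begin{itemize}
\item $|\Lead(s)|$ is the rank of the matrix, which is at most $|L(s)|$;
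\item $s\subseteq t$ implies $\Lead(s)\subseteq\Lead(t)$;
\item if the rank is $|L(s)|$, then $\Lead(s)$ is the highest set of columns with a nonzero minor.
\end{itemize}
Consequently,
\begin{equation}\label{eq:lead}
s\in\cS_\rhd\iff\Lead(s)=\w(L(s))\iff\Lead(s)\supseteq\w(L(s)).
\end{equation}

The members of $\cS_\rhd$ are self-financing, and the empty settlement is one of them. If $s,t\in\cS_\rhd$ are compatible, then $\Lead(s\cup t)\supseteq\w(L(s))\cup\w(L(t))$. So (C1) follows from \eqref{eq:lead}.

For (C2), let $s\in\cS_\rhd$ and fix the reports of the unsettled agents. The demand of an unsettled agent $i$ contains an available object. Since the objects of unsettled agents can be permuted freely, some allocation honors $s+\{i\}$. Its matrix has rank $|L(s)|+1$, so
\[
\Lead(s+\{i\})=\w(L(s))\cup\{\w(\pi(i))\}
\]
for some unsettled agent $\pi(i)$. By the third fact, $\pi(i)$ is the agent to whom $i$ points in the description following Proposition~\ref{prop:priority}. Let $S$ be the set of agents in a cycle of $\pi$. Then $\Lead(s+S)$ contains $\w(L(s))\cup\w(\pi(S))=\w(L(s)\cup S)$. By \eqref{eq:lead}, $s+S\in\cS_\rhd$.

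For (C3), every allocation that honors $s$ gives $i$ an object of $X(s)$, and his old and new claims have the same intersection with $X(s)$. So the original and modified settlements are honored by the same allocations. Membership in $\cS_\rhd$ depends only on these allocations and on the set of settled agents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Theorem~\ref{thm:main} shows that (a) implies (b).

Suppose that (b) holds, with $\mu$ honoring the last term of the complete sequence $s_0,\ldots,s_T$. Choose $\rhd$ so that agents settled in earlier steps have endowments of higher priority. Then $\w(L(s_m))$ is the highest of all sets of its size. Since $s_m$ is self-financing, it belongs to $\cS_\rhd$. By Lemma~\ref{lem:order}, the priority mechanism honors $s_T$ at $R$. This gives (c).

If (c) holds, change the priority mechanism so that it selects $\mu$ at $R$. The result is still a charter mechanism, so Theorem~\ref{thm:main} gives (a).

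Finally, let $\mu$ and $s_0,\ldots,s_T$ be as in (b), and suppose that $C$ rectification blocks $\mu$ via $\sigma$. Among the members of $C$ who strictly gain, let $j$ be one who is settled earliest, and let $s$ be the term just before he is settled. Let $\nu$ honor $s$ and give the unsettled agents their endowments.

Every $i\in C\cap L(s)$ has $\sigma(i)\sim_i\mu(i)$. For such an agent, $\sigma(i)\in s(i)$, and $\nu(i)\in s(i)\subseteq\w(C)$ by \eqref{eq:rect}. Every other member of $C$ has $\nu(i)=\w(i)$. Hence $\nu(C)=\w(C)=\sigma(C)$. The map that equals $\sigma$ on $C$ and $\nu$ outside $C$ is therefore an allocation. It honors $s$ and gives $\sigma(j)$ to the unsettled agent $j$, so $\sigma(j)\in X(s)$. But $\sigma(j)\succ_j\mu(j)$, and $\mu(j)$ lies in the demand of $j$ at $s$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{app:counter}

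Let $I=\{1,\ldots,n\}$ and $\w(i)=o_i$. Put $G=\{1,2,3\}$ and $H=\{4,\ldots,n\}$. Fix the following profile $R^*$, in which objects on the same line are indifferent and unlisted objects are ranked lower. Every agent $k\geq8$ ranks $o_k$ alone at the top.
\[
\begin{array}{ccc|cccc}
R_1^*&R_2^*&R_3^*&R_4^*&R_5^*&R_6^*&R_7^*\\\hline
o_3&o_3&o_1,o_2&o_6&o_6&o_4,o_5&o_4\\
o_4&o_2&o_3&o_1&o_5&o_6&o_7\\
o_1&&&o_7&&&\\
&&&o_4&&&
\end{array}
\]

We use three priority mechanisms. The first, $d$, is for the whole market and has $o_1\rhd o_2$ and $o_4\rhd o_5$. The second, $g$, is for the market with agents $G$ and objects $\w(G)$, and has $o_2\rhd o_1$. The third, $h$, is for the market with agents $H$ and objects $\w(H)$, and has $o_5\rhd o_4$. For $g$ and $h$, reports are restricted to the objects of the smaller market. By Proposition~\ref{prop:priority} and Theorem~\ref{thm:main}, all three are individually rational, Pareto efficient and strategy-proof.

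The table gives the assignments that we need. Its last column lists steps that belong to the relevant charter, so the entries follow from Lemma~\ref{lem:order}. Agents $k\geq8$ keep their endowments whenever $H$ reports $R_H^*$.
\[
\begin{array}{c|c|l|l}
\text{mechanism}&\text{reports}&\text{assignments}&\text{steps}\\\hline
d&R_G^*,\text{ any }R_H&(1,2,3)\mapsto(o_3,o_2,o_1)&\{1,3\},\{2\}\\
d&R_H^*,\text{ any }R_G&(4,5,6,7)\mapsto(o_6,o_5,o_4,o_7)&\{4,6\},\{5\},\{7\}\\
g&R_G^*&(1,2,3)\mapsto(o_1,o_3,o_2)&\{2,3\},\{1\}\\
h&R_H^*&(4,5,6,7)\mapsto(o_7,o_6,o_5,o_4)&\{5,6\},\{4,7\}
\end{array}
\]
Define the assignments of the two groups by
\[
f_G(R)=\begin{cases}g(R_G)&\text{if }R_H=R_H^*,\\ d_G(R)&\text{otherwise,}\end{cases}
\qquad
f_H(R)=\begin{cases}h(R_H)&\text{if }R_G=R_G^*,\\ d_H(R)&\text{otherwise.}\end{cases}
\]
If neither group submits its special profile, then $f(R)=d(R)$. If at least one does, the table shows that each group receives its own endowments. So $f(R)$ is always an allocation. It is clearly individually rational.

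(\textbf{Strategy-proofness}) An agent of $G$ cannot affect whether $R_H=R_H^*$. Given the reports of the others, he faces either $g$ or $d$, and both are strategy-proof. The same argument applies to $H$.

(\textbf{Pareto efficiency}) There is nothing to prove if neither group submits its special profile. In the other cases, let $\sigma$ be an allocation that all agents weakly prefer to $f(R)$.

Suppose that only $G$ submits its special profile. Then $\sigma(1)=o_3$, which forces $\sigma(2)=o_2$ and then $\sigma(3)=o_1$. So $\sigma$ agrees with $f(R)$ on $G$ and gives $H$ the objects $\w(H)$. Since $h$ is efficient, no agent strictly gains.

Suppose that only $H$ does. Then $\sigma(4)=o_6$, which forces in turn $\sigma(5)=o_5$, $\sigma(6)=o_4$ and $\sigma(7)=o_7$. Also $\sigma(k)=o_k$ for $k\geq8$. So $\sigma$ agrees with $f(R)$ on $H$, and since $g$ is efficient, no agent strictly gains.

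At $R^*$, agents $2$, $5$ and $7$ must keep $o_3$, $o_6$ and $o_4$, and agents $k\geq8$ must keep their endowments. This forces in turn $\sigma(1)=o_1$, $\sigma(3)=o_2$, $\sigma(4)=o_7$ and $\sigma(6)=o_5$. So $\sigma=f(R^*)$.

(\textbf{Failure of the weak core}) At $R^*$, agent $1$ receives $o_1$ and agent $4$ receives $o_7$. Since $o_4\succ_1o_1$ and $o_1\succ_4o_7$, both strictly gain by exchanging their endowments. \qed

\section{An additional example}\label{app:example}

\begin{example}[A charter that no priority order reproduces]\label{ex:cyclic}
Let $I=\{1,2,3\}$, with addition modulo $3$. Call a settlement \emph{excluded} if, for some $k$, its settled agents are $k$ and $k+2$, agent $k+2$ claims $\{\w(k)\}$, and the claim of $k$ contains both $\w(k+1)$ and $\w(k+2)$. Let $\cS$ consist of all self-financing settlements that are not excluded. We check that $\cS$ is a charter.

For (C1), the only case that is not immediate is that of two settlements on $\{k,k+1\}$ and $\{k,k+2\}$. By Hall's theorem, their union can be honored unless both $k+1$ and $k+2$ claim $\{\w(k)\}$. In that case the claim of $k$ contains both of their endowments, so the second settlement is excluded.

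For (C2), any $s\in\cS$ belongs to a priority charter that ranks $\w(L(s))$ first. So some $s+S$ with $S\neq\emptyset$ is self-financing. Suppose that it is excluded, with $k$ as above. Then $s$ settles at most agent $k$. If agent $k+1$ demands $\{\w(k)\}$, extend $s$ to $\{k,k+1\}$. Otherwise extend it to all three agents. In either case the result is in $\cS$.

For (C3), the modified settlement is honored by the same allocations as $t$, so it is self-financing. If it were excluded, then $s$ would settle at most agent $k$, and every object would be available at $s$. The modification would then have changed nothing, contradicting $t\in\cS$.

Suppose that the top class of $k$ consists of the other two endowments and that both other agents rank $\w(k)$ alone at the top. This charter gives $\w(k)$ to agent $k+1$. A priority mechanism does so only if $\w(k+1)\rhd\w(k+2)$, and no priority order satisfies this for all three values of $k$.
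\end{example}

\end{document}
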